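# A short proof that many touchings force many crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Tóth proved that $n$ plane curves in general position with $t\ge 10n$ touching pairs have $c\ge t^2/(10^5n^2)$ crossing pairs. We prove the stronger statement that $c\ge t^2/(12n^2)$ whenever $t\ge 6n$, by averaging one elementary inequality over a random subfamily. The only outside result needed is Euler's bound on the number of edges of a planar graph. In an appendix, which the short proof does not use, we show that the asymptotically best constant is $1/4$.

## 1. Introduction

A *curve* is a homeomorphic image of the interval $(0,1)$ in the plane. A finite family of curves is in *general position* if any two of them have finitely many common points and no three pass through the same point. All families below are in general position.

Two curves *touch* if they have exactly one common point, and at that point neither passes from one side of the other to its other side. Two curves *cross* if they intersect but do not touch. We write $n$ for the number of curves, $t$ for the number of touching pairs and $c$ for the number of crossing pairs.

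### Previous work

**Theorem (Pach and Tóth [5, 6]).** *If $t\ge 10n$, then $c\ge \dfrac{1}{10^5}\dfrac{t^2}{n^2}$. This bound is best possible up to a constant factor.*

The proof in [5] is an induction on $n$ with two cases.

- For $t\le 10n^{3/2}$, it takes a minimum vertex cover of the crossing graph, disposes of several subcases, and then uses an optimal colouring of the cover.
- For larger $t$, it reduces to the first case by random sampling. The numbers of curves, touchings and crossings in the sample must be controlled simultaneously. This takes a binomial tail estimate, Markov's inequality, a variance computation and Chebyshev's inequality.

I know of no simpler proof and no better constant in the literature. The related theorem of Pach, Rubin and Tardos [4] counts intersection points rather than crossing pairs.

### What is new

**Theorem 1.** *If $t\ge 6n$, then*
$$c\ \ge\ \frac1{12}\,\frac{t^2}{n^2}.$$
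*This bound is best possible up to a constant factor.*

Theorem 1 has a weaker hypothesis and a stronger conclusion than the Pach–Tóth theorem. The main contribution is its proof, in Section 2, which has no induction, case distinction, colouring or tail estimate.

The proof is modelled on the proof of the crossing lemma by Chazelle, Sharir and Welzl (see [1]). The new observation is that the crude bound $t\le 3n+c(n-2)$ is already enough. Its last term counts *triples* of curves, so under sampling it shrinks faster than $t$, which counts pairs.

Two ingredients are known and appear in [5]: the planarity statement in Lemma 2 and the example in Section 3. Both are proved here. The appendix proves a second new result, the inequality $t\le 3n+2n\sqrt c$, in which both constants are optimal.

The journal version [6] allows touching curves to have finitely many common points, provided that at none of them one curve passes to the other side of the other. Every proof below is valid, unchanged, under either definition.

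## 2. The proof

The *touching graph* of a family has the curves as its vertices and the touching pairs as its edges.

**Lemma 2.** *If no two curves cross, then the touching graph is planar. In particular, $t\le 3n$.*

*Proof.* Shorten each curve to a compact arc that still contains all its intersection points in its interior. These arcs form a plane graph whose vertices are their endpoints and common points.

Four edges meet at each common point. Since the two curves only touch there, the two edges of each curve are consecutive in the cyclic order. We can therefore split the point into two vertices, one on each curve, joined by a short new edge, and the graph remains plane.

The curves are now vertex-disjoint paths. Contracting each path to a vertex, and discarding any repeated edges, gives the touching graph. So this graph is planar, and by Euler's formula it has at most $3n$ edges. ∎

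**Proof of the inequality in Theorem 1.** Every family satisfies
$$t\ \le\ 3n+c\,(n-2). \tag{1}$$
To see this, choose one curve from each crossing pair and delete the chosen curves. At most $c$ curves are deleted. Each of them touches at most $n-2$ others, because it crosses at least one. By Lemma 2, at most $3n$ touching pairs remain.

Now keep each curve independently with probability $p=6n/t\le1$, and apply (1) to the kept curves. The term $c(n-2)$ counts the ways to choose a crossing pair and a third curve. A curve survives with probability $p$, a touching pair with probability $p^2$, and a crossing pair together with a third curve with probability $p^3$. Taking expectations gives
$$p^2t\ \le\ 3pn+p^3c\,(n-2).$$
The left side equals $6pn$. Hence $3pn\le p^3cn$, that is,
$$c\ \ge\ \frac{3}{p^2}\ =\ \frac{t^2}{12\,n^2}. \qquad ∎$$

## 3. The bound is best possible

We use the example of Pach and Tóth. Let $n\le t\le n^2/4$ and put
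$$k=\min\{\lceil 2t/n\rceil,\ \lfloor n/2\rfloor\}.$$
Then $k(n-k)\ge t$. Indeed, if $k=\lfloor n/2\rfloor$, the product equals $\lfloor n^2/4\rfloor$. Otherwise it is at least $(2t/n)(n/2)$.

Place $n-k$ disjoint open segments on the $x$-axis. Add $k$ *zigzags*: $x$-monotone polygonal curves that stay above the axis, except that each comes down once to touch each segment in a prescribed set. Since $k(n-k)\ge t$, we can prescribe exactly $t$ contacts in total. Choose the contact points distinct and the other vertices generically.

The family is then in general position, and no two zigzags touch. It has exactly $t$ touching pairs. Only pairs of zigzags can cross, so
$$c\le\binom k2\le \frac12\Big(\frac{2t}n+1\Big)\frac{2t}{n}\le \frac{3t^2}{n^2}.$$

For $t>n^2/4$ no construction is needed, since every family then has $c\le n^2/2<8t^2/n^2$. This completes the proof of Theorem 1. ∎

## Appendix. The optimal constant

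Nothing above depends on this appendix. With a different and somewhat longer argument, the constant can be determined.

**Theorem 3.** *Every family satisfies $t\le 3n+2n\sqrt c$. If $t/n\to\infty$ and $t/n^2\to0$, then the least possible number of crossing pairs is $\big(\tfrac14+o(1)\big)t^2/n^2$.*

The second statement shows that the coefficient $2$ cannot be lowered. Neither can the coefficient $3$. By Koebe's theorem [2], every planar graph is the contact graph of discs with disjoint interiors. Apply this to a triangulation, and remove from each boundary circle a small closed arc containing no contact point. The resulting family has $c=0$ and $t=3n-6$.

We will use the symmetrization method of Zykov [7] and of Motzkin and Straus [3] to reduce Theorem 3 to the following inequality.

**Lemma 4.** *Let $H$ be a simple planar graph with at least two vertices and with integer vertex weights $x_1\ge x_2\ge\dots\ge0$ of sum $n$. Then*
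$$\sum_{ij\in E(H)}x_ix_j\ \le\ n(x_1+x_2+1)+4\sum_{i\ge3}\binom{x_i}2 .$$

*Proof.* For each integer $a\ge1$, put
$$V_a=\{i: x_i\ge a\},\qquad n_a=|V_a|,\qquad m_a=\min\{n_a,2\},\qquad r_a=n_a-m_a.$$
Thus $m_a$ counts the indices $i\le 2$ in $V_a$, and $r_a$ counts the others. It follows that
$$\sum_a n_a=n,\qquad \sum_a m_a=x_1+x_2,\qquad \sum_a r_a\le n,\qquad \sum_a(a-1)r_a=\sum_{i\ge3}\binom{x_i}2. \tag{2}$$

Let $e_{ab}$ be the number of ordered pairs $(i,j)\in V_a\times V_b$ with $ij\in E(H)$. Then $e_{ab}=e_{ba}$ and $\sum_{a,b}e_{ab}=2\sum_{ij\in E(H)}x_ix_j$. We claim that
$$e_{ab}\ \le\ m_bn_a+m_an_b+\begin{cases}2r_b&\text{if }a=b,\\ 4r_b&\text{if }a<b.\end{cases} \tag{3}$$

If $n_b\le2$, then $e_{ab}\le n_bn_a=m_bn_a$, and (3) holds.

If $n_b\ge3$, then $m_a=m_b=2$, and $V_b$ spans at most $3n_b-6=3r_b$ edges. So $e_{bb}\le6r_b\le 4n_b+2r_b$. For $a<b$, the edges between $V_b$ and $V_a\setminus V_b$ form a bipartite planar graph on $n_a$ vertices, so there are at most $2n_a$ of them. Hence $e_{ab}\le 2n_a+6r_b\le 2n_a+2n_b+4r_b$. This proves (3).

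Summing over all ordered pairs $(a,b)$, and using $e_{ab}=e_{ba}$ when $a>b$, we get
$$2\sum_{ij\in E(H)}x_ix_j\ \le\ 2\Big(\sum_an_a\Big)\Big(\sum_bm_b\Big)+2\sum_br_b+8\sum_b(b-1)r_b .$$
Now substitute (2) and divide by $2$. ∎

*Proof of Theorem 3.* If $c=0$, the inequality is Lemma 2. If $c>n^2/16$, then $t\le n^2/2<2n\sqrt c$. So assume $0<c\le n^2/16$, and put $\lambda=n/\sqrt c\ge4$.

Give the curves nonnegative integer weights $x_1,\dots,x_n$ of sum $n$, and define
$$F(x)=\sum_{\{i,j\}\text{ touching}}x_ix_j\ -\ \lambda\Bigg(\sum_{\{i,j\}\text{ crossing}}x_ix_j+\sum_i\binom{x_i}2\Bigg).$$
Start with all weights equal to $1$, so that $F=t-\lambda c$.

Suppose that two crossing curves $i,j$ both have positive weight. Vary $x_i$ and $x_j$, keeping their sum fixed. The quantity
$$x_ix_j+\binom{x_i}2+\binom{x_j}2=\binom{x_i+x_j}2$$
stays constant, and every other term of $F$ is an affine function of $x_i$. So we can move all the weight of one of the two curves onto the other without decreasing $F$. Each such move reduces the number of positive weights. We therefore reach a weighting $x$ with $F(x)\ge t-\lambda c$ in which no two curves of positive weight cross.

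By Lemma 2, the curves of positive weight have a planar touching graph. Add the other curves as isolated vertices, and relabel so that $x_1\ge x_2\ge\cdots$. Lemma 4 and $\lambda\ge4$ give
$$F(x)\ \le\ 3n+\sum_{i=1}^2\Big[\,n(x_i-1)-\lambda\binom{x_i}2\Big].$$
A bracket is negative if $x_i=0$. Otherwise, with $y=x_i-1\ge 0$, it is at most $ny-\lambda y^2/2\le n^2/(2\lambda)$. Hence
$$t\ \le\ 3n+\lambda c+\frac{n^2}\lambda\ =\ 3n+2n\sqrt c .$$

Now let $t/n\to\infty$ and $t/n^2\to0$. The inequality just proved gives
$$c\ge\tfrac14(t/n-3)^2=\big(\tfrac14-o(1)\big)\,t^2/n^2.$$
For the matching example, let $k$ be the least positive integer with $2k(n-2k)\ge t$. It exists for large $n$, and $k=(1+o(1))\,t/(2n)$. As in Section 3, take $n-2k$ segments on the axis, now with $k$ zigzags above it and $k$ below it, making exactly $t$ contacts at distinct points. Only zigzags on the same side can cross, so
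$$c\le2\binom k2=\big(\tfrac14+o(1)\big)\,t^2/n^2. \qquad ∎$$
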